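# The critical earthquake concept in real time: optimal alarms for the logperiodic time-to-failure law

Claude

*Autonomous unpublished manuscript*

**Abstract**: We determine how well a main shock can be predicted in real time if its precursors form a Poisson sequence obeying a logperiodic time-to-failure law. We give an algorithm that knows neither the exponent, the scaling ratio, the waveform of the oscillations nor the critical region, and that tolerates history-dependent background activity of bounded rate. Its probability of missing the main shock is at most a prescribed value $\nu$ at finite sample size. For every $\nu$, its expected alarm time is within a factor $1+O(n^{-1/7})$ of the least attainable by any strategy, where $n$ is a lower bound on the expected number of precursors in the analysis window. This holds even against strategies that are given the true law and told which events are precursors. We then compute the optimum for small $\nu$, with a closed form for the usual cosine formula. For parameters close to those reported for a South African rockburst, logperiodicity shortens the optimal alarm by a factor between 1.8 and 22, depending on its amplitude.

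## 1-Our starting point

Ouillon and Sornette (2000) described the cumulative Benioff strain before eight rockbursts by the formula

$$A+B(t_c-t)^z\left[1+C_0\cos\left(\omega\ln(t_c-t)+\phi_0\right)\right],\qquad \omega=2\pi/\ln\lambda . \qquad\text{(eq. 1)}$$

Their best result came from weighting the events in space and time and optimizing the ranges of the weights. For their largest event, the residual variance fell to 2% of that of a straight line.

That algorithm needs the time $t_c$ of the main shock in advance, and it has no known error probability. The comparison with a straight line cannot supply one, since the exponential time weight bends the expected strain curve even for a stationary catalog. The authors left real-time prediction as the next step. We take this step and show that, within the model, the resulting algorithm is asymptotically the best possible. All our results are theorems; no catalog is analyzed and no simulation is used.

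## 2-The critical earthquake concept and prediction

Power law time-to-failure analysis of seismicity (*Bufe and Varnes*, 1993) received its logperiodic correction from Sornette and Sammis (1995), who argued that the oscillations lock the fit and sharpen the estimate of $t_c$. Bowman et al. (1998) introduced the search for an optimal critical region. The formula has since been applied retrospectively to landslides, rockbursts, glaciers and volcanoes (*Lei and Sornette*, 2025). The evidence remains disputed. Noise can imitate logperiodicity (*Huang et al.*, 2000), and Hardebeck et al. (2008) found that optimized windows produce as much acceleration in clustered synthetic catalogs as in the real ones they examined.

Treating the catalog as a point process puts the fits on firmer ground (*Vere-Jones et al.*, 2001). For the pure power law, this has led to likelihood and Bayesian forecasts and to studies of their accuracy (*Bell et al.*, 2011, 2013, 2018). Recent work assesses logperiodic warnings by simulation (*Jeevanige et al.*, 2026), or derives the law of the remaining time in an explosive birth process with known parameters (*Li et al.*, 2026).

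Two bodies of theory are closest to ours. The first is the theory of optimal alarms (*de Maré*, 1980; *Molchan*, 1990, 1997). It shows that the best compromise between misses and alarm time is obtained by thresholding the hazard rate, provided that this rate is known. The second concerns the location of a power singularity in a Poisson intensity. Dachian (2011) obtained efficient estimators, whose error decreases as the sample size to the power $-1/z$, when the shape is known and events are observed on both sides of the singularity.

A forecaster knows neither the hazard rate nor the shape, and sees one side only. We show that ignorance of the law costs nothing to leading order, at any point of Molchan's error diagram, and we quantify the lock-in effect. To our knowledge, neither result has been obtained before.

## 3-Description of the catalog

Fix $0<z_0\le z_1<1$, $P>0$ and $K\ge0$. We call a *law* any function

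$$g(u)=u^{z-1}h(\ln u),\qquad u>0, \qquad\text{(eq. 2)}$$

where $z\in[z_0,z_1]$, $h$ is positive with a period $\ln\lambda\le P$, and $\ln h$ is Lipschitz with constant $K$. The waveform $h$ is otherwise arbitrary and may be constant. Eq. 1 corresponds to $h(y)\propto1+a\cos(\omega y+\phi)$ with $a=C_0\sqrt{1+\omega^2/z^2}<1$. Indeed, for independent and identically distributed event sizes, the mean strain is proportional to the mean count.

We write $G(u)=\int_0^ug$ and $G(I)=\int_Ig$, and similarly $F$ and $\hat G$ for laws $f$ and $\hat g$. The time $\sigma=G^{-1}(1)$ is the final stretch containing one precursor on average. With $\rho=e^{KP}\ge\max h/\min h$, we have for $u\le u'$

$$\frac1\rho\Big(\frac u{u'}\Big)^{z}\le\frac{G(u)}{G(u')}\le\rho\Big(\frac u{u'}\Big)^{z},\qquad \frac{z_0}{\rho}\le\frac{u\,g(u)}{G(u)}\le\rho, \qquad\text{(eq. 3)}$$

$$\frac{g(u')}{\rho}\le g(u)\le\rho\frac{u'}{u}g(u'),\qquad \Big|\ln\frac{g(u')}{g(u)}\Big|\le(K+1)\ln\frac{u'}{u}. \qquad\text{(eq. 4)}$$

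In particular, $u/u'\le\rho\,G(u)/G(u')$.

The catalog starts at time 0 and mixes two kinds of unlabelled events.

- *Precursors* form a Poisson process of rate $g(t_c-t)$ between an unknown onset time $t_0\ge0$ and $t_c$. Their future occurrence times are independent of the past of the catalog.
- *Other events* (background, blasts, aftershocks) have a conditional rate at most $m$. They can thus be realized by thinning a Poisson process of rate $m$ independent of the precursors.

The rate of the other events, and the distribution of all locations and magnitudes, may depend arbitrarily on time and on the past, but not on $t_c$. The critical region may therefore have any shape and need not be centered on the main shock.

## 4-Theoretical formulae and procedure

### *4.1 Quantification of prediction errors*

A strategy decides at each time $t$, from the events strictly before $t$ and possibly with randomization, whether the alarm is on. It *misses* if the alarm is off at $t_c$. Its *alarm time* is the expected total duration of alarms in $[0,t_c)$, all false alarms included.

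Seen from time $t$, an event at time $t_i$ has *lag* $u_i=t-t_i$, and $N(u)$ denotes the number of lags in $(0,u]$. We call $s=t_c-t$ the *lead*. Let $Q_s$ be the distribution of the Poisson process of intensity $g(u+s)$ on $(0,\infty)$. It describes the lags of an infinitely long, uncontaminated precursory sequence. A *test* $\chi$ is a function of the lags with values in $[0,1]$, and $Q_s\chi$ is its expectation. Our benchmark is

$$\tau_g(\nu)=\inf\Big\{\int_0^\infty Q_s\chi\,ds\ :\ Q_0\chi\ge1-\nu\Big\}. \qquad\text{(eq. 5)}$$

This is Molchan's error diagram for a forecaster who knows $g$ and has a flat prior on $t_c$.

### *4.2 The algorithm*

Besides $\nu\in(0,1)$, $m$ and the constants of the class, the algorithm needs a window length $w$ and a number $n>1$ such that $G(w)\ge n$. Some lower bound of this kind is unavoidable, since a law of vanishing amplitude gives no warning. Put

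$$\ell=(\ln n)^2,\qquad J=\lceil n^{1/3}\rceil,\qquad w_1=we^{-2P},\qquad \delta=2Je^{-\ell}+e^{-\ell/7}.$$

We assume $\delta<\nu$. Split $(w_1,w]$ into bins $I_1,\dots,I_J$ of equal logarithmic width, in order of increasing lag. At each time $t$, proceed as follows.

(1) Count the lags $N_j$ in each bin. Let $\mathcal C$ be the set of laws $f$ such that $F(w)\ge n$ and, for all $j$,
$$\sqrt{F(I_j)}-\ln n\le\sqrt{N_j}\le\sqrt{F(I_j)+m|I_j|}+\ln n .$$
If $\mathcal C$ is empty, the alarm is off; stop.

(2) Let $F_-(u)=\inf_{f\in\mathcal C}F(u)$. If $N(u)<F_-(u)/2$ for some $u\le w$ with $F_-(u)\ge\ell$, the alarm is off; stop.

(3) Choose any $\hat g\in\mathcal C$, using only $N_1,\dots,N_J$. Put
$$v=\min\{w_1,\hat G^{-1}(n^{1/3})\},\qquad \hat S=\hat G^{-1}(\ell^2),\qquad \Delta=\sup_{f\in\mathcal C}\Big(\int_0^v(\sqrt f-\sqrt{\hat g})^2\Big)^{1/2},$$
and $\alpha=\nu-\delta-mv-\Delta$. If $\alpha\le0$, the alarm is on; stop.

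(4) Compute
$$R=\int_0^{\hat S}e^{\hat G(v)+\hat G(s)-\hat G(v+s)}\prod_{u_i\le v}\frac{\hat g(u_i+s)}{\hat g(u_i)}\,ds. \qquad\text{(eq. 6)}$$
The alarm is on if $R<R^*$ and off if $R>R^*$. The threshold and the randomization at $R=R^*$ are chosen so that "off" has probability $\alpha$ when the lags in $(0,v]$ are Poisson with intensity $\hat g$.

Let $\hat Q_s$ be defined as $Q_s$ with $\hat g$ in place of $g$. The integrand of eq. 6 is the likelihood ratio $d\hat Q_s/d\hat Q_0$ on $(0,v]$. By the Neyman-Pearson lemma, step (4) therefore minimizes $\int_0^{\hat S}\hat Q_s\chi\,ds$ among tests based on $(0,v]$ with $\hat Q_0\chi\ge1-\alpha$. Paying for nuisance parameters through a confidence set is an idea of Berger and Boos (1994).

### *4.3 Main result*

Since $t_c$ is unknown, we average the alarm time over $t_c\in[T_1,T_2]$, with $t_0$ fixed. For some $\beta\ge1$, we shall assume

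$$n\le G(w)\le n^\beta,\qquad mw\le\sqrt n,\qquad t_0+2w\le T_1,\qquad T_1+w\le T_2\le n^\beta w. \qquad\text{(eq. 7)}$$

Below, $c$ and $C$ are positive constants that may change from line to line. They depend only on $z_0,z_1,P,K,\nu$ and $\beta$.

**Theorem 1.**

*(a) For every law with $G(w)\ge n$ and every $t_c\ge t_0+w$, the algorithm misses with probability at most $\nu$.*

*(b) Under eq. 7 and for $n\ge C$, its average alarm time is at most $(1+Cn^{-1/7})\,\tau_g(\nu)$.*

*(c) Under the same conditions, consider any strategy that misses with probability at most $\nu$ for each $t_c\in[T_1,T_2]$. Its average alarm time is at least $(1-Cn^{-1/7})\,\tau_g(\nu)$. This remains true if the strategy is given $g$, $t_0$, the mechanism of the other events, and the location, magnitude and label of every event.*

## 5-Performance of the algorithm

We prove Theorem 1, treating the different leads in turn.

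### *1 - Preliminary estimates*

We use three standard facts about Poisson processes. First, if $X$ is Poisson with mean $\mu$ and $x>0$, then

$$\Pr(\sqrt X\ge\sqrt\mu+x)\le e^{-x^2},\qquad \Pr(\sqrt X\le\sqrt\mu-x)\le e^{-x^2}. \qquad\text{(eq. 8)}$$

This follows from Chernoff's bound and $y\ln(y/\mu)-y+\mu\ge(\sqrt y-\sqrt\mu)^2$.

Second, two Poisson processes of intensities $f$ and $f'$ have Hellinger affinity $e^{-d^2/2}$, where $d^2=\int(\sqrt f-\sqrt{f'})^2$. Their total variation distance is therefore at most $d$.

Third, a unit Poisson process $Y$ satisfies $Y(x)\ge x/2$ for all $x\ge k$ with probability at least $1-e^{-k/7}$. This is the maximal inequality for the martingale $2^{-Y(x)}e^{x/2}$, since $(1-\ln2)/2>1/7$.

**Lemma 1.** *Let $\mathcal A_k$ be the event that $N(u)\ge G(u)/2$ whenever $G(u)\ge k$. There is a constant $\theta\in(0,1)$ such that, with constants independent of $\nu$,*

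$$\int_v^\infty\big(\sqrt{g(u+s)}-\sqrt{g(u)}\big)^2du\le C(s/v)^2G(v)\qquad(0\le s\le v), \qquad\text{(eq. 9)}$$

$$\int_0^{\theta s}g(u+s)\,du\le G(\theta s)/100, \qquad\text{(eq. 10)}$$

$$Q_0(\mathcal A_k)\ge1-e^{-k/7},\qquad Q_s(\mathcal A_k)\le e^{-cG(s)}\ \text{ if } G(s)\ge Ck. \qquad\text{(eq. 11)}$$

*Moreover, for $\nu/2\le\nu'\le(1+\nu)/2$,*

$$c\sigma\le\tau_g(\nu)\le C\sigma,\qquad |\tau_g(\nu')-\tau_g(\nu)|\le C\sigma|\nu'-\nu|. \qquad\text{(eq. 12)}$$

*Proof.* By eq. 4, the integrand of eq. 9 is at most $Cg(v)s^2/u^2$, and $g(v)\le\rho G(v)/v$.

The left side of eq. 10 is at most $\rho\theta s\,g(s)\le\rho^3\theta^{1-z_1}G(\theta s)$. We choose $\theta$ so that $\rho^3\theta^{1-z_1}\le1/100$.

The first part of eq. 11 is the third fact above. If $G(s)\ge Ck$, then $G(\theta s)\ge k$. The event $\mathcal A_k$ then requires $N(\theta s)$ to be at least 50 times its mean, and eq. 8 gives the second part.

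Taking for $\chi$ the indicator of $\mathcal A_k$ with $k=7\ln(1/\nu)$ gives $\tau_g(\nu)\le C\sigma$, because $\int_0^\infty e^{-cG(s)}ds\le C\sigma$ by eq. 3. Conversely, eq. 9 with $v=s$, together with the bound $G(s)+G(2s)$ for the integral over $(0,s)$, shows that $Q_s$ and $Q_0$ are within $C\sqrt{G(s)}$ in total variation. Every test allowed in eq. 5 thus has $Q_s\chi\ge(1-\nu)/2$ for $s\le c\sigma$.

Finally, mixing tests shows that $\tau_g$ is convex. It lies between 0 and $C\sigma$ on $[\nu/4,1]$, which gives the Lipschitz bound. ∎

The next lemma explains why the law need not be known. Two logarithmic periods observed far from failure determine it on all finer scales, with an error that grows only logarithmically. The argument is a stable version of the periodicity theorem of Fine and Wilf (1965).

**Lemma 2.** *Let $f$ and $g$ be laws, with possibly different exponents and periods. If $|\ln(f/g)|\le\varepsilon$ on $[w_1,w]$, then $|\ln(f(u)/g(u))|\le\varepsilon\,[1+(4/P)\ln(w/u)]$ for all $u\le w$.*

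*Proof.* Replacing the periods by multiples, we may suppose that $g$ and $f$ have logarithmic periods $p$ and $p'$ in $(P/2,P]$. Let $\xi(y)=\ln(f(e^y)/g(e^y))$.

In the difference $\xi(y+p)-\xi(y)$, the waveform of $g$ cancels and the two powers contribute a constant. This difference therefore has period $p'$. It is bounded by $2\varepsilon$ on $[\ln w-2P,\ln w-p]$, an interval of length at least $p'$, and hence everywhere.

Any $y\le\ln w$ is brought into $(\ln w-p,\ln w]$ by at most $2(\ln w-y)/P$ steps of length $p$. Each step changes $\xi$ by at most $2\varepsilon$. ∎

### *2 - The time of the main shock*

Let $t=t_c$. Each $N_j$ lies between two Poisson variables of means $G(I_j)$ and $G(I_j)+m|I_j|$. By eq. 8, $g\in\mathcal C$ except with probability $2Je^{-\ell}$.

If $g\in\mathcal C$, then $F_-\le G$. Step (2) can then switch the alarm off only if the precursors alone violate $\mathcal A_\ell$, which has probability at most $e^{-\ell/7}$.

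Now condition on the history up to $t-w_1$. This fixes $\mathcal C$, $\hat g$, $v$ and $\alpha$. The precursor lags in $(0,v]$ remain Poisson with intensity $g$, and another event falls there with probability at most $mv$. If $g\in\mathcal C$, the lags in $(0,v]$ are thus within $mv+\Delta$ of $\hat Q_0$ in total variation. Step (4) then gives "off" with probability at most $\alpha+mv+\Delta=\nu-\delta$. Adding the three probabilities proves (a).

### *3 - Long leads: $s\ge w/\ell$*

From now on eq. 7 holds and $n$ is large. We call a probability *negligible* if it is uniformly smaller than every power of $1/n$. Since $T_2\le n^\beta w$ and $\sigma\ge cwn^{-\beta/z_0}$, leads at which the alarm has negligible probability contribute $O(\sigma/n)$ to the alarm time.

We note that $m|I_j|\le Cn^{1/6}$. Also, every law with $F(w)\ge n$ satisfies $cF(w)/J\le F(I_j)\le CF(w)/J$, so that $F(I_j)\ge cn^{2/3}$.

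Suppose first that the oldest bin $I_J$ covers only times before $t_0$. Then $N_J$ is dominated by a Poisson variable of mean $Cn^{1/6}$, and $\mathcal C$ is empty except with negligible probability.

Otherwise $I_1$ covers only times after $t_0$, and the rate there is at least $g(s+w)/\rho$. Except with probability $e^{-\ell}$, every $f\in\mathcal C$ then satisfies

$$\big(c\,w\,g(s+w)/J\big)^{1/2}\le\sqrt{N_1}+\ln n\le2\sqrt{F(I_1)} .$$

Put $n'=\max\{n,\,w\,g(s+w)\}$. We obtain $F(w)\ge cn'$, and hence $F_-(w/n)\ge cn'n^{-z_1}\ge\ell$.

On the other hand, eq. 4 gives $g(s)\le\rho(1+\ell)g(s+w)$. Hence $N(w/n)$ is dominated by a Poisson variable of mean $(\rho g(s)+m)w/n\le C\ell n'/n$. Since $z_1<1$, eq. 8 shows that step (2) is passed with negligible probability.

### *4 - Intermediate leads*

For $s\le w/\ell$, the whole window lies after $t_0$, and the precursors in $I_j$ have mean $\mu_j=G(I_j)(1+O(s/w))$. Except with negligible probability, $\sqrt{N_j}=\sqrt{\mu_j}+O(\ln n)$ for all $j$. Step (1) also imposes $\sqrt{N_j}=\sqrt{F(I_j)}+O(\ln n)$. Thus every $f\in\mathcal C$ has $F(I_j)/G(I_j)=1+O(\varepsilon)$, where

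$$\varepsilon=n^{-1/3}\ln n+s/w .$$

By eq. 4, $\ln(f/g)$ varies by $O(1/J)$ within a bin. Lemma 2 therefore gives

$$|\ln(f(u)/g(u))|\le C\varepsilon\,[1+\ln(w/u)]\qquad(f\in\mathcal C,\ u\le w). \qquad\text{(eq. 13)}$$

Let $\sigma\le u\le w$. Since $\varepsilon\ln n\to0$ and $\ln(w/\sigma)\le C\ln n$, the ratio $f/g$ tends to 1 uniformly on $(u/n,u)$. The interval $(0,u/n)$ carries a fraction at most $\rho n^{-z_0}$ of either $F(u)$ or $G(u)$. Therefore

$$G(u)/2\le F(u)\le2G(u)\qquad(f\in\mathcal C,\ \sigma\le u\le w). \qquad\text{(eq. 14)}$$

Define $S=G^{-1}(\ell^2/2)$, so that $S/w\le C\ell^2/G(w)$. Let $S\le s\le w/\ell$ and take $u=\theta s$. Then $G(u)\ge c\ell^2\ge2\ell$, and by eq. 14, passing step (2) requires $N(u)\ge G(u)/4$.

Eqs. 3 and 7 give $mu\le\rho G(u)/\sqrt n$. With eq. 10, this shows that $N(u)$ is dominated by a Poisson variable of mean $G(u)/50$. By eq. 8, the alarm again has negligible probability.

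### *5 - Short leads: $s\le S$*

Fix $t\in[T_1-S,T_2]$, and write $\Pr_{t+s}$ for probabilities when $t_c=t+s$.

The history up to $t-w_1$ is a randomized function of the precursor times, and this function is the same for all $t_c$. By eq. 9, the distributions of the history under $\Pr_{t+s}$ and $\Pr_t$ differ in total variation by at most

$$C(S/w_1)\sqrt{G(w_1)}\le C\ell^2n^{-1/2}.$$

Given this history, the alarm is on with probability at most $Q_s\hat\chi+mv$, where $\hat\chi$ is the test defined by steps (3) and (4). It is off if $\mathcal C$ is empty.

At the cost just computed, we may thus draw the history from $\Pr_t$, independently of $s$. Up to a negligible probability, eqs. 13 and 14 then hold with $\varepsilon=n^{-1/3}\ln n$. Consider such a history with $\mathcal C$ nonempty. Eq. 14 gives

$$n^{1/3}/2\le G(v)\le2n^{1/3},\qquad S\le\hat S\le v\le w/2,\qquad G(\hat S)\le2\ell^2 .$$

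Let $\eta=C\ell^2n^{-1/6}$, with $C$ large enough. We need three estimates.

(i) We have $\delta\le\eta$ and $mv\le\rho G(v)/\sqrt n\le\eta$.

(ii) For $s\le\hat S$, the restrictions of $Q_s$ and $Q_0$ to $(v,\infty)$ are within $C(\hat S/v)\sqrt{G(v)}\le\eta$ in total variation. This follows from eq. 9 and $\hat S/v\le C\ell^2n^{-1/3}$.

(iii) Put $y=\ln(2v/u)$, so that $g(u)\,du\le CG(v)e^{-z_0y}\,|dy|$ for $u\le2v$. For $f\in\mathcal C$, eq. 13 gives
$$\int_0^{2v}(\sqrt f-\sqrt g)^2\le CG(v)\,\varepsilon^2\int_0^\infty(\ell+y^2)\,e^{(C\varepsilon-z_0)y}\,dy\le(\eta/2)^2 .$$
Hence $\Delta\le\eta$. Also, for $s\le\hat S$, the restrictions of $Q_s$ and $\hat Q_s$ to $(0,v]$ are within $\eta$ in total variation.

In particular, $\alpha\ge\nu-3\eta>0$.

Take any test $\chi$ with $Q_0\chi\ge1-\nu+4\eta$. Let $\chi'$ be its average over the lags beyond $v$, drawn from $Q_0$. Then $\chi'$ depends only on $(0,v]$, and $Q_0\chi'=Q_0\chi$. By (iii), $\hat Q_0\chi'\ge1-\alpha$, so $\chi'$ competes in the problem solved by step (4). Using (iii), the optimality of $\hat\chi$, and then (iii) and (ii), we get

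$$\int_0^SQ_s\hat\chi\,ds\le\int_0^{\hat S}\hat Q_s\hat\chi\,ds+\eta\hat S\le\int_0^{\hat S}\hat Q_s\chi'\,ds+\eta\hat S\le\int_0^\infty Q_s\chi\,ds+3\eta\hat S .$$

The infimum of the right side over $\chi$ is $\tau_g(\nu-4\eta)+3\eta\hat S$. Since $\hat S\le C\sigma\ell^{2/z_0}$, eq. 12 yields

$$\int_0^S\Pr\nolimits_{t+s}(\text{alarm at }t)\,ds\le\tau_g(\nu)+C\sigma\,\ell^{2+2/z_0}n^{-1/6}.$$

Integrate over $t\in[T_1-S,T_2]$ and divide by $T_2-T_1\ge w$. Adding the long and intermediate leads, and using $\tau_g(\nu)\ge c\sigma$, proves (b).

### *6 - Arbitrary strategies*

Consider a strategy as in (c), and fix $t\in[T_1,T_2-S]$. Everything available to it at time $t$ is a randomized function of the precursor lags, the same for all $t_c\ge t$. There is thus a test $\chi_t$ such that $\Pr_{t+s}(\text{alarm at }t)=Q_s\chi_t$. The guarantee at $t_c=t$ gives $Q_0\chi_t\ge1-\nu$.

Multiply $\chi_t$ by the indicator of $\mathcal A_\ell$. By eq. 11,

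$$\tau_g(\nu+e^{-\ell/7})\le\int_0^SQ_s\chi_t\,ds+\int_S^\infty e^{-cG(s)}ds .$$

The last integral is at most $C\sigma e^{-c\ell^2}$. By eq. 12, $\int_0^SQ_s\chi_t\,ds\ge(1-C/n)\,\tau_g(\nu)$. Integrating over $t\in[T_1,T_2-S]$ and dividing by $T_2-T_1$ proves (c), because $S/(T_2-T_1)\le C\ell^2/n$. ∎

## 6-Discussion

Table 1 compares Theorem 1 with the closest earlier results.

**Table 1**

| Work | Real time? | Law | Result |
|---|---|---|---|
| Ouillon and Sornette (2000) | no, $t_c$ given | eq. 1, fitted | variance ratio |
| Bell et al. (2011, 2013, 2018) | yes | pure power, fitted | forecasts and their errors |
| Molchan (1990, 1997) | yes | hazard rate known | optimal strategy |
| Dachian (2011) | no, two-sided data | shape known | efficient estimator |
| Theorem 1 | yes | exponent, period and waveform unknown | guaranteed miss probability; optimal alarm time, including the constant |

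Several points deserve comment.

- Eq. 7 describes what happens when the recording threshold is lowered. Multiply fixed $g$ and $m$ by a large factor $X$, and keep $t_0<T_1<T_2$ fixed. Then $w=1/X$ and $n=X^{(1-z_1)/2}$ satisfy eq. 7 for a suitable $\beta$, whatever the ratio of other events to precursors. By eq. 12, the optimal alarm time is of order $X^{-1/z}$.

- In this limit, the search for a correlation region can be dropped. The algorithm uses no locations, yet it matches a forecaster who is told which events are precursors. The reason is that precursors dominate any bounded rate close to $t_c$.

- The Gaussian and exponential weights of Ouillon and Sornette are replaced by the weight $\ln[\hat g(u+s)/\hat g(u)]$ that eq. 6 gives to an event of lag $u$. This weight has a power law tail, and it oscillates with the law.

- The retrospective problem is also covered. At $t=t_c$, the set $\mathcal C$ contains the true law with probability at least $1-2Je^{-\ell}$. Letting $u\to0$ in eq. 13 shows that, except with negligible probability, the exponents of all its members lie within $Cn^{-1/3}\ln n$ of $z$.

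- The bound $m$ need not hold surely. If it fails with probability $p$, truncating the rate at $m$ shows that the algorithm's miss probability increases by at most $p$, and its alarm time by at most $pT_2$.

## 7-The optimal alarm for the logperiodic formula

We now evaluate $\tau_g(\nu)$ for small $\nu$. The Kullback-Leibler divergence of $Q_s$ from $Q_0$ is

$$D(s)=G(s)+\int_0^\infty g(u+s)\ln\frac{g(u+s)}{g(u)}\,du, \qquad\text{(eq. 15)}$$

because $\int_0^\infty[g(u)-g(u+s)]\,du=G(s)$. Let $M(L)$ be the Lebesgue measure of $\{s>0:D(s)\le L\}$. The next theorem follows the pattern of Stein's lemma, applied to all leads at once. In this section the constants do not depend on $\nu$.

**Theorem 2.** *For each $\varepsilon\in(0,1)$ and all sufficiently large $L=\ln(1/\nu)$,*
$$(1-\varepsilon)\,M((1-\varepsilon)L)\le\tau_g(\nu)\le(1+\varepsilon)\,M((1+\varepsilon)L).$$

*Proof.* The log-likelihood ratio of $Q_s$ to $Q_0$ is

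$$\Lambda_s=G(s)+\sum_i\ln\frac{g(u_i+s)}{g(u_i)}.$$

The sum converges absolutely by eq. 4, since $z<1$. Let $s\le s'\le2s$. Under $Q_s$, eq. 4 gives

$$\operatorname{Var}\Lambda_{s'}=\int_0^\infty g(u+s)\ln^2\frac{g(u+s')}{g(u)}\,du\le Cg(s)\int_0^\infty\ln^2(1+2s/u)\,du\le CG(s).$$

The mean of $\Lambda_{s'}$ is $D(s)$ minus the divergence of $Q_s$ from $Q_{s'}$. By eq. 4, that divergence is at most

$$Cg(s)\int_0^\infty\frac{(s'-s)^2}{(u+s)^2}\,du\le C\Big(\frac{s'-s}{s}\Big)^2G(s).$$

We also have $cG(s)\le D(s)\le CG(s)$. To see this, write $D(s)=\int g(u+s)(e^{-x}-1+x)\,du$ with $x=\ln[g(u+s)/g(u)]$. For the upper bound, the integrand is at most $Cg(u+s)x^2$ for $u\ge s$, and at most $g(u)+g(u+s)|x|$ for $u<s$. For the lower bound, it is at least $(\sqrt{g(u+s)}-\sqrt{g(u)})^2$, whose integral over $(0,\theta s)$ is at least $0.81\,G(\theta s)$ by eq. 10. Thus $M(L)$ is of the order of $G^{-1}(L)$.

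*Lower bound.* Let $Q_0\chi\ge1-\nu$ and $D(s)\le(1-\varepsilon)L$. By Chebyshev's inequality,

$$Q_s(1-\chi)\le\nu e^{(1-\varepsilon/2)L}+Q_s\big(\Lambda_s>(1-\varepsilon/2)L\big)\le e^{-\varepsilon L/2}+C/(\varepsilon^2L).$$

This is at most $\varepsilon$ for large $L$. Integrating over these leads gives the lower bound.

*Upper bound.* Put $k=7\ln(2/\nu)$ and $S'=G^{-1}(Ck)$, with the constant $C$ of eq. 11. Let $\chi$ be the indicator of the event that $\mathcal A_k$ holds and

$$W=\frac1{2S'}\int_0^{2S'}e^{\Lambda_{s'}}ds'<\frac2\nu .$$

Since $Q_0W=1$, Markov's inequality and eq. 11 give $Q_0\chi\ge1-\nu$. By eq. 11, leads beyond $S'$ contribute at most $C\sigma\le CS'/L$.

If $s\le S'$ and $D(s)>(1+\varepsilon)L$, then $s\ge cS'$. Let $\bar\Lambda$ be the average of $\Lambda_{s'}$ over $s\le s'\le s(1+L^{-1/2})$. Jensen's inequality gives $\ln W\ge\bar\Lambda-\frac12\ln L-C$. Under $Q_s$, the variable $\bar\Lambda$ has mean at least $D(s)-C$ and variance at most $CL$. Hence $Q_s\chi\le C/(\varepsilon^2L)$ for large $L$.

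Altogether, $\tau_g(\nu)\le M((1+\varepsilon)L)+CS'/(\varepsilon^2L)$. Since $S'$ is of the order of $M(L)$, the upper bound follows. ∎

For the cosine formula, $D$ can be computed exactly. Let $\psi$ be the digamma function. Put $q=(1-\sqrt{1-a^2})/a$, with $q=0$ when $a=0$.

**Theorem 3.** *Let $g(u)=bz\,u^{z-1}[1+a\cos(\omega\ln u+\phi)]$ with $b,\omega>0$ and $0\le a<1$. Then $|D(s)/(bs^z)-\gamma|\le r$ for all $s$ and $\phi$, where*

$$\gamma=\gamma_0+\big(1-\sqrt{1-a^2}\big)\Big[\Gamma(1-z)\operatorname{Re}\frac{\Gamma(1+i\omega)}{\Gamma(1-z+i\omega)}-1\Big],\qquad \gamma_0=(1-z)[\psi(2-z)-\psi(1)], \qquad\text{(eq. 16)}$$

$$r=\frac z{\sqrt{z^2+\omega^2}}\Big\{a\,\big|1+(1-z)[\psi(1-z+i\omega)-\psi(1)]\big|+2(1+a)\big(1+|\Gamma(1+i\omega)|\big)\ln\frac1{1-q}\Big\}.$$

*Consequently, if $\gamma>r$, then as $\nu\to0$,*

$$(1-o(1))\Big[\frac{\ln(1/\nu)}{b(\gamma+r)}\Big]^{1/z}\le\tau_g(\nu)\le(1+o(1))\Big[\frac{\ln(1/\nu)}{b(\gamma-r)}\Big]^{1/z}. \qquad\text{(eq. 17)}$$

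*Proof.* Rescaling $u$ only changes the amplitude and the phase, so we take $s=b=1$. We have

$$1+a\cos x=\sum_{|k|\le1}p_ke^{ikx},\qquad \ln(1+a\cos x)=\text{const}+\sum_{j\ne0}c_je^{ijx},$$

with $p_0=1$, $p_{\pm1}=a/2$ and $c_j=-(-q)^{|j|}/|j|$. Put $y=u/(1+u)$ and $\zeta_k=z+ik\omega$. Then $G(1)=\sum_kp_ke^{ik\phi}z/\zeta_k$, and

$$g(u+1)\,du=z\sum_kp_ke^{ik\phi}(1-y)^{-1-\zeta_k}dy,$$

$$\ln\frac{g(u+1)}{g(u)}=(1-z)\ln y+\sum_{j\ne0}c_je^{ij\phi}(1-y)^{-ij\omega}(1-y^{ij\omega}).$$

Euler's beta integral, continued analytically in $\zeta$, gives

$$\int_0^1(1-y)^{-1-\zeta}(1-y^x)\,dy=\frac1\zeta\Big[\frac{\Gamma(1-\zeta)\Gamma(1+x)}{\Gamma(1-\zeta+x)}-1\Big]\qquad(0<\operatorname{Re}\zeta<1,\ \operatorname{Re}x>-1).$$

Differentiating at $x=0$ gives $\int_0^1(1-y)^{-1-\zeta}\ln y\,dy=[\psi(1-\zeta)-\psi(1)]/\zeta$. The geometric decay of $c_j$ allows us to integrate eq. 15 term by term:

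$$D(1)=\sum_kp_ke^{ik\phi}\frac z{\zeta_k}\Big\{1+(1-z)[\psi(1-\zeta_k)-\psi(1)]\Big\}+\sum_k\sum_{j\ne0}p_kc_je^{i(j+k)\phi}\frac z{\zeta_{j+k}}\Big[\frac{\Gamma(1-\zeta_{j+k})\Gamma(1+ij\omega)}{\Gamma(1-\zeta_k)}-1\Big].$$

The term $k=0$ of the first sum equals $\gamma_0$. The terms $j=-k=\pm1$ of the second sum give $\gamma-\gamma_0$, since $aq=1-\sqrt{1-a^2}$.

All remaining terms carry a factor $z/\zeta$ of modulus at most $z/\sqrt{z^2+\omega^2}$. In the second sum, they have $|j+k|\ge1\ge|k|$. Since $|\Gamma(x+iy)|$ decreases with $|y|$, their ratio of gamma functions has modulus at most $|\Gamma(1+i\omega)|$. Using $\sum p_k=1+a$ and $\sum|c_j|=-2\ln(1-q)$ gives the bound $r$. Eq. 17 then follows from Theorem 2. ∎

For a pure power law, $r=0$ and eq. 17 is an asymptotic equality. It says that $\ln(1/\nu)\sim\gamma_0\,G(\tau_g(\nu))$. For $z=1/2$ we have $\gamma_0=1-\ln2$, so each precursor expected in the final stretch of length $\tau_g$ multiplies the miss probability by about $2/e$.

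Logperiodicity adds the second term of eq. 16. As $\omega\to\infty$ with $a>0$ fixed, $r\to0$ and

$$\gamma\sim\big(1-\sqrt{1-a^2}\big)\,\Gamma(1-z)\cos(\pi z/2)\,\omega^z .$$

For small $\nu$, the optimal alarm time therefore falls as $1/\omega$ at a fixed mean number of precursors. This is a quantitative form of the lock-in effect proposed by Sornette and Sammis (1995).

Table 2 evaluates the formulae at $z=1/2$ and $\lambda=2$. These values, and the two nonzero amplitudes, are close to those found by Ouillon and Sornette for their largest event. The gain is the ratio of the optimal alarm times without and with oscillations, as $\nu\to0$. By eq. 17, it lies between $((\gamma-r)/\gamma_0)^2$ and $((\gamma+r)/\gamma_0)^2$.

**Table 2**

| Approximate $C_0$ | $a$ | $\gamma$ | $r$ | Gain |
|---|---|---|---|---|
| 0 | 0 | 0.307 | 0 | 1 |
| 0.02 | 0.36 | 0.496 | 0.081 | 1.8 to 3.6 |
| 0.04 | 0.73 | 1.201 | 0.210 | 10 to 22 |

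Oscillations of a few percent in the cumulative curve are large in the rate, which explains the size of the gain. By Theorem 1, it is attained for large $n$ without prior knowledge of $z$, $\lambda$ or $\phi$.

## 8-Conclusion

We have replaced a retrospective logperiodic fit by a real-time algorithm with a guaranteed miss probability. Its alarm time is asymptotically the least possible at every point of the error diagram, although it must learn the exponent, the scaling ratio and the waveform from the sequence itself. For the cosine formula, we have also obtained explicit bounds on the gain due to logperiodicity.

These results assume the critical law and do not show that rockbursts obey it. The optimality is asymptotic. We have not optimized the constants or the cost of computing $\mathcal C$, and on short sequences the algorithm will be conservative; a choice of region may then still help. Our criterion measures the duration of the alarm and does not enforce a minimum warning time. Finally, the lower bound excludes precursors whose locations or magnitudes depend on the time to failure. Such information could shorten the alarm further, and it is the natural next case to study.
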